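\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bzn}{{\mathbb Z}^n}
\newcommand{\br}{\mathbb R}
\newcommand{\brn}{{\mathbb R}^n}
\newcommand{\bc}{\mathbb C}
\newcommand{\bt}{\mathbb T}
\newcommand{\btn}{{\mathbb T}^n}
\newcommand{\ca}{\mathcal A}
\newcommand{\cl}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

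\begin{document}

\title[Projective multiresolution analyses]
{Projective multiresolution analyses for arbitrary dilation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{wavelets, multiresolution, Meyer wavelets, tight frames,
projective modules, vector bundles, Chern classes}
\subjclass[2020]{Primary 42C40; Secondary 46L08, 55R25, 42C15}

\begin{abstract}
For every $n\times n$ integer dilation matrix $A$ we determine the pairs of
projective $C(\btn)$-modules which are the initial module and the wavelet
module of a projective multiresolution analysis. The only restriction is the
evident topological one, and each such pair can be realized by smooth
functions of compact support in the frequency domain. All modules of rank $r$
occur as initial modules exactly when $n\le 2(|\det A|-1)r+1$. For $n=2$ this
proves a conjecture of Packer and Rieffel, while its analogue fails for every
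$n\geq 4$. We give an explicit criterion for modules of rank one. As a special
case we obtain, for every $A$, an orthonormal wavelet basis of Meyer type with
$|\det A|-1$ generators.
\end{abstract}
\maketitle

Seen in the frequency domain, the initial space of a well-localized
multiresolution analysis for $L^2(\brn)$ comes from a module over $C(\btn)$,
and a family of orthonormal scaling functions is a basis for this module.
Packer and Rieffel \cite{PR} proposed allowing the module to be projective
instead of free, so that it consists of the sections of a possibly
non-trivial vector bundle over $\btn$. The resulting projective
multiresolution analyses still produce tight wavelet frames. The basic
question about them is which bundles actually appear for a given integer
dilation matrix $A$. In this paper we answer it for all $A$ and all $n$.

The main theorem of \cite{PR} says that every non-zero bundle appears when
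$n=2$ and $A$ is diagonal. Packer and Rieffel conjectured that the same holds
for every $2\times2$ dilation matrix, and they suggested that freeness of the
wavelet modules is governed by the sign of $\det A$. Packer \cite{Pa} then
treated diagonal matrices in higher dimensions and their conjugates under
$SL(n,\bz)$, for bundles pulled back from a $2$-torus, and obtained all
bundles when $n=3$ and $A$ is scalar. Larsen and Raeburn \cite{LR} showed that
an isometric embedding of a module into its dilate always generates a
multiresolution analysis of an abstract direct limit, and they recovered the
examples of \cite{PR} in this way. To identify that limit with a space of
functions on $\brn$ one needs a scaling function. Dutkay and R{\o}ysland
\cite{DR} (see also \cite{Ro}) produce one under spectral hypotheses on a
transfer operator.

We show that a scaling function can always be had after deforming the
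embedding. Let $p$ be the covering of $\btn$ given by the transpose of $A$,
and let $d=|\det A|$ be its number of sheets. Our main result,
Theorem~\ref{thmmain}, is that there is a projective multiresolution analysis
with initial module $X$ and wavelet module $Y$ if and only if
\[
X\neq 0\qquad\text{and}\qquad X\oplus Y\cong p_*X ,
\]
where $p_*$ is the direct image. When this holds, both modules can be given
frames in $C_c^\infty(\brn)$. From this we deduce that, for any given $A$, all
modules of rank $r$ are initial modules exactly when $n\le 2(d-1)r+1$. So all
non-zero modules occur exactly when $n<2d$. This includes every dilation
matrix with $n\le3$, and every diagonal one. A line bundle whose first Chern
class is the skew-symmetric matrix $\Omega$ occurs exactly when
$A\Omega A^t-\Omega$ has rank less than $2d$.

The theorem has content even for free modules. Bownik and Speegle \cite{BS}
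constructed wavelets of Meyer type, that is, with Fourier transforms in
$C_c^\infty$, for every $2\times 2$ dilation matrix and for the ``strictly
expansive'' matrices in any dimension. Bownik \cite{Bo} has obtained Meyer
wavelets for all rational dilations by allowing more generators. Whether the
minimal number $d-1$ of generators can always be attained when $n\ge3$ is
recorded as an open question by Speegle \cite{Sp}. The case in which $X$ is
free of rank one shows that it can (Corollary~\ref{cormeyer}).

Section~1 fixes notation. In Section~2 we obtain the necessary condition and
introduce filters on a vector bundle. Section~3 isolates a class of filters,
which we call terminating, whose scaling functions are given by finite
products. The central step is in Section~4, where we prove that every filter
is homotopic to a terminating one. Over the interior of a fundamental domain
there is no obstruction to making a filter as simple as we please, so all of
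the topology can be pushed into a thin layer along the boundary. We place this
boundary so that the orbits of $p$ rarely meet it. Section~5 contains the main
theorem. In Sections~6 and~7 we work out what it says about initial modules
and about wavelet modules.

\section{The setting}

We recall what we need from \cite{PR}, whose results we cite with the
numbering of the arXiv version. We work in the frequency domain. Let $A$ be an
$n\times n$ dilation matrix, that is, an integer matrix whose eigenvalues all
have modulus greater than $1$. Put
\[
M=A^t,\qquad B=M^{-1},\qquad d=|\det A|\ge2,
\]
and let $p:\btn\to\btn$ be the endomorphism of $\btn=\brn/\bzn$ induced by
$M$. Functions and bundles on $\btn$ are regarded, when convenient, as
periodic ones on $\brn$.

Let $\ca=C(\btn)$. The Hilbert $\ca$-module $\Xi\subset L^2(\brn)$ is the
completion of $C_c(\brn)$ for the inner product
\[
\la\xi,\eta\ra(x)=\sum_{k\in\bzn}\overline{\xi(x+k)}\,\eta(x+k),
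\]
with $\ca$ acting by pointwise multiplication. Its elements are continuous
functions. The unitary operator $(D\xi)(x)=d^{-1/2}\xi(Bx)$ on $L^2(\brn)$
carries $\Xi$ onto itself.

Projective modules will always be finitely generated. A \emph{module frame}
for a submodule $V$ of $\Xi$ is a finite family $\{\varphi_i\}$ in $V$ such
that $\xi=\sum\varphi_i\la\varphi_i,\xi\ra$ for all $\xi\in V$. The submodules
having a module frame are exactly the closed projective ones, and they have
orthogonal complements \cite[Section~2]{PR}. In \cite{PR} a projective
submodule is always taken to have a module frame. We keep this convention, and
explain in Remark~\ref{remclosed} what happens without it.

\begin{definition}[{\cite[Definition 3.1]{PR}}]
\label{defpmra}
Let $V_0$ be a closed projective submodule of $\Xi$, and put $V_j=D^jV_0$ for
$j\in\bz$. The family $\{V_j\}$ is a \emph{projective multiresolution
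analysis} for $A$ if it is increasing, its union is dense in $\Xi$, and its
intersection is $\{0\}$. We call $V_0$ the \emph{initial module}, and the
orthogonal complement $W_0$ of $V_0$ in $V_1$ the \emph{wavelet module}. We
put $W_j=D^jW_0$.
\end{definition}

If $\{\psi_i\}$ is a module frame for $W_0$, then the functions
\begin{equation}
\label{eqframe}
D^j\big(e^{2\pi\sqrt{-1}\,k\cdot x}\,\psi_i\big),\qquad j\in\bz,\ k\in\bzn,
\end{equation}
form a normalized tight frame for $L^2(\brn)$
\cite[Propositions 2.5 and 3.7, Corollary 3.9]{PR}. If moreover
$\la\psi_i,\psi_l\ra=\delta_{il}$, then these functions have norm $1$, and so
they form an orthonormal basis. We say that the analysis is of \emph{Meyer
type} if $V_0$ and $W_0$ have module frames in $C_c^\infty(\brn)$. The inverse
Fourier transforms of such frames are band-limited Schwartz functions.

We will use a Euclidean norm adapted to $B$. Choose $l$ such that $B^l$ is a
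strict contraction for the standard norm $\|\cdot\|$, and put
$|x|^2=\sum_{j=0}^{l-1}\|B^jx\|^2$. This quadratic form has rational
coefficients, and there is a $\theta<1$ with
\[
|Bx|\le\theta|x|\qquad\text{for all }x\in\brn .
\]
Let
\[
K=\{x\in\brn:\ |x|\le|x-k|\text{ for all }k\in\bzn\}
\]
be its Voronoi cell. This is a compact convex polytope with $0$ in its
interior, and its integer translates tile $\brn$. Fix $R>0$ such that $K$
contains the closed ball of radius $2R$ about $0$, and put
\[
U=\{x\in\brn:\ |x|<R\}.
\]
Then $BU\subset U$, and $U$ maps injectively into $\btn$. We use the same
letter for its image.

\section{Projective modules and filters}

By the Serre--Swan theorem, each projective $\ca$-module is isomorphic to the
module $\G(E)$ of continuous sections of a complex vector bundle $E$ over
$\btn$. We may and do take $E$ to be smooth, with a smooth Hermitian metric.
Its direct image $p_*E$ is the smooth Hermitian bundle with fibres
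\[
(p_*E)_y=\bigoplus_{px=y}E_x .
\]
We identify a section $G$ of $E$ with the section $y\mapsto(G(x))_{px=y}$ of
$p_*E$. Correspondingly, for any $\ca$-module $X$ we let $p_*X$ denote $X$
with the new action in which $f\in\ca$ acts as $f\circ p$ did before. Then
$p_*\G(E)=\G(p_*E)$.

The same construction applies to any finite covering homomorphism between
tori. The direct image of the trivial line bundle is then trivial. Indeed, if
we extend each character of the kernel to a character of the covering torus,
we obtain sections which form an orthogonal basis in every fibre. In
particular,
\begin{equation}
\label{eqfree}
p_*\ca\cong\ca^d .
\end{equation}

\begin{proposition}
\label{propnec}
Let $V$ be a submodule of $\Xi$. Then $\xi\mapsto\xi\circ B$ is an isomorphism
of $p_*V$ onto $DV$, and
\begin{equation}
\label{eqdil}
\la\xi\circ B,\eta\circ B\ra(y)=\sum_{px=y}\la\xi,\eta\ra(x).
\end{equation}
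Consequently, in any projective multiresolution analysis we have $V_0\ne0$ and
$V_0\oplus W_0\cong p_*V_0$.
\end{proposition}

\begin{proof}
The first assertion follows from $(\xi\,(f\circ p))\circ B=(\xi\circ B)f$. The
left side of \eqref{eqdil} is the sum of $\bar\xi\eta$ over $By+B\bzn$, and
this set is the union of the $d$ cosets of $\bzn$ which make up $p^{-1}(y)$.
Finally, $V_0\neq0$ by the density of $\bigcup V_j$, and $V_1=V_0\oplus W_0$
because $V_0$ has a module frame.
\end{proof}

Thus the bundle of an initial module must embed in its own direct image. The
isometric embeddings play the role of the filters of ordinary wavelet theory,
as they do in \cite{LR}.

\begin{definition}
A \emph{filter} on $E$ is a smooth family of linear maps
$m(x):E_{px}\to E_x$, for $x\in\btn$, such that
\begin{equation}
\label{eqqmf}
\sum_{px=y}m(x)^*m(x)=I\qquad\text{for all }y\in\btn .
\end{equation}
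Equivalently, the maps $\mu(y)=(m(x))_{px=y}$ form a smooth isometric
embedding $\mu:E\to p_*E$. We write $E_m^\perp$ for the orthogonal complement
of its range.
\end{definition}

Note that we impose no low-pass condition. If two filters $m$ and $m'$ are
homotopic through filters, then the complements along the homotopy form a
bundle over $\btn\times[0,1]$, and so $E_m^\perp\cong E_{m'}^\perp$.

By a \emph{path} of length $l$ from $y$ we mean a sequence
$\gamma=(x_0,\dots,x_l)$ in $\btn$ with $x_0=y$ and $px_j=x_{j-1}$ for
$1\le j\le l$. A path is determined by its end point $x_l$. Its \emph{weight}
for the filter $m$ is
\[
w(\gamma)=m(x_l)\cdots m(x_1):E_y\to E_{x_l}.
\]
Iterating \eqref{eqqmf}, we find that
\begin{equation}
\label{eqpaths}
\sum_\gamma w(\gamma)^*w(\gamma)=I ,
\end{equation}
where the sum is over all paths of length $l$ from $y$.

\section{The scaling function}

In this section and the next, $E$ has rank $r\ge1$. Its pull-back to $\brn$ is
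trivial, and we fix a smooth orthonormal frame $v_1,\dots,v_r$ for that
pull-back. For $x\in U$ we use this frame to identify $E_x$ with $\bc^r$.

\begin{definition}
\label{defterm}
A filter $m$ is \emph{terminating} if:
\begin{enumerate}
\item $m(By)v_1=v_1$ for all $y\in U$.
\item There is an integer $L$ such that every path of length $L$ with non-zero
weight ends in $U$, and the range of its weight is $\bc v_1$.
\end{enumerate}
\end{definition}

Suppose that condition (1) holds and that $y\in U$. By \eqref{eqqmf},
$m(x)v_1=0$ for each $x\in p^{-1}(y)$ other than $By$. Also $m(By)$ is a
contraction which fixes $v_1$, so its adjoint fixes $v_1$ too:
\begin{equation}
\label{eqstat}
v_1^*\,m(By)=v_1^* .
\end{equation}
Let us call a path \emph{trapped} if it ends at a point $y\in U$ and its
weight has range $\bc v_1$. We have just seen that the only extensions of such
a path with non-zero weight are those through $By,B^2y,\dots$, and that these
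are again trapped.

Now let $m$ be terminating. For $x\in\brn$ define a linear functional on $E_x$
by
\begin{equation}
\label{eqsigma}
\s(x)=v_1^*\,m(B^jx)\cdots m(B^2x)\,m(Bx),
\end{equation}
where $j\ge0$ is any integer such that $B^jx$ lies in the ball
$U\subset\brn$. By \eqref{eqstat} the choice of $j$ does not matter. Thus the
customary infinite product is here a finite one. Clearly $\s$ is smooth, and
$\s=v_1^*$ on $U$.

\begin{proposition}
\label{propsigma}
The function $\s$ vanishes outside the bounded set $M^LU$, and for all
$x\in\brn$ it satisfies
\[
\s(Mx)=\s(x)m(x)\qquad\text{and}\qquad
\sum_{k\in\bzn}\s(x+k)^*\s(x+k)=I .
\]
\end{proposition}

\begin{proof}
The scaling equation is immediate from \eqref{eqsigma}. Suppose that
$\s(x)\ne0$. For every $j$ the images of $x,Bx,\dots,B^jx$ in $\btn$ form a
path with non-zero weight, and for $j=L$ this path is trapped. So $B^Lx=u+k$
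with $u\in U$ and $k\in\bzn$, and $B^{L+j}x\equiv B^ju$ modulo $\bzn$ for all
$j\geq0$. Thus $B^jk\in\bzn$ for all $j\ge0$. Since $B^jk\to0$ and $B$ is
invertible, $k=0$. Hence $x\in M^LU$.

It follows that only the points $M^Lu\in x+\bzn$ with $u\in U$ contribute to
the sum in the statement. These correspond bijectively to the paths $\gamma$
of length $L$ from $x$ which end in $U$, and $\s(M^Lu)=v_1^*w(\gamma)$. By
condition (2) we have $v_1v_1^*w(\gamma)=w(\gamma)$ for these paths, while all
other paths of length $L$ have weight $0$. So the sum is that of
\eqref{eqpaths}.
\end{proof}

The next result is the counterpart of \cite[Theorem 5.1]{PR}.

\begin{theorem}
\label{thmterm}
Let $m$ be a terminating filter on $E$. Then $V_0=\{\s F: F\in\G(E)\}$ is the
initial module of a projective multiresolution analysis of Meyer type, with
\[
V_0\cong\G(E)\qquad\text{and}\qquad W_0\cong\G(E_m^\perp).
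\]
These isomorphisms preserve inner products, and they carry smooth sections to
functions in $C_c^\infty(\brn)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{propsigma}, $F\mapsto\s F$ is a module map from $\G(E)$
into $C_c(\brn)$ which preserves inner products. So $V_0$ is closed and
isomorphic to $\G(E)$. By Proposition~\ref{propnec}, the map
$G\mapsto(\s G)\circ B$ is an isomorphism of $\G(p_*E)$ onto $V_1$ which
preserves inner products. For $F\in\G(E)$ the section $\mu F$ of $p_*E$ is
given by $x\mapsto m(x)F(px)$, so the scaling equation gives
\[
\s F=(\s\,\mu F)\circ B .
\]
Thus $V_0\subset V_1$, and this inclusion corresponds to $\mu$. Hence the
$V_j$ increase, and $W_0$ is the image of $\G(E_m^\perp)$.

The functions in $V_j$ vanish outside $M^{L+j}U$, and these sets shrink to
$\{0\}$ as $j\to-\infty$. So $\bigcap V_j=\{0\}$. For $y\in U$ we have
$\s(y)v_1=1$, while $\sum_k|\s(y+k)v_1|^2=1$. Thus $\s(y+k)v_1=0$ for
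$k\ne0$. If $\eta\in C_c(U)$, and $F$ is the section $\eta v_1$ extended by
zero to $\btn$, it follows that $\s F=\eta$. So $V_j\supset C_c(M^jU)$, and
$\bigcup V_j=C_c(\brn)$, which is dense in $\Xi$.

Finally, a smooth Hermitian bundle embeds smoothly and isometrically in a
trivial one, and the orthogonal projections of the standard basis vectors form
a module frame of smooth sections. Applying this to $E$ and to $E_m^\perp$ we
obtain module frames for $V_0$ and $W_0$ in $C_c^\infty(\brn)$.
\end{proof}

\section{Deforming a filter}

This section is devoted to proving the following theorem.

\begin{theorem}
\label{thmdeform}
Every filter on $E$ is homotopic, through filters, to a terminating filter.
\end{theorem}

We begin with some geometry which does not involve $E$. Choose $t\in\brn$ such
that $|t|<(1-\theta)R/2$ and such that $1,t_1,\dots,t_n$ are linearly
independent over $\mathbb Q$. Let $Q$ be the interior of $t+K$. It is convex,
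it contains $\overline U$, and it maps injectively into $\btn$. The complement
$Z$ of its image is the image of $\partial Q$. We call $Z$ the \emph{wall}.

Since our quadratic form is rational, each facet of $K$ lies in a hyperplane
$a\cdot x=b$ with $a\in\bzn\setminus\{0\}$ and $b\in\bz$. So $Z$ is contained
in the union of finitely many sets
\[
Z_i=\{x\in\btn:\ a_i\cdot x\equiv a_i\cdot t \pmod 1\},
\qquad a_i\in\bzn\setminus\{0\}.
\]
The numbers $a_i\cdot t$ are irrational. In particular $Z$ contains no torsion
point of $\btn$.

For $y\in\btn\setminus Z$ let $\tilde y$ be the lift of $y$ to $Q$, and let
$s(y)$ be the image of $B\tilde y$ in $\btn$. Then $s$ is a smooth branch of
$p^{-1}$, it sends torsion points to torsion points, and $s(y)=By$ for
$y\in U$. We do not assume that $BQ\subset Q$, which would be essentially the
strict expansiveness of \cite{BS}. The following weaker property is enough.

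\begin{lemma}
\label{lemdescent}
There is an $N\geq1$ such that $s^N(y)\in U$ whenever $s^N(y)$ is defined.
\end{lemma}

\begin{proof}
Let $\rho(x)$ be the distance from $x$ to $\bzn$ for the norm $|\cdot|$, viewed
also as a function on $\btn$. Since $\tilde y-t\in K$, we have
\[
|\tilde y|\le|\tilde y-t|+|t|=\rho(\tilde y-t)+|t|\le\rho(y)+2|t| .
\]
Thus $\rho(s(y))\le\theta\rho(y)+2|t|$, and so
\[
\rho(s^N(y))\le\theta^N\max\rho+2|t|/(1-\theta).
\]
For large $N$ the right side is less than $R$.
\end{proof}

Fix such an $N$. Next we show that no path can keep returning to the wall.
Partitions whose boundaries are rarely visited by every orbit are familiar in
topological dynamics from the small boundary property \cite{SW,Li}. In our
situation the arithmetic of $M$ provides a direct argument.

\begin{lemma}
\label{lemwall}
There are an integer $L_1$ and an open neighborhood $O$ of $Z$ with the
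following property. For every path $(x_0,\dots,x_{L_1})$ there is a
$j\le L_1-N$ such that none of $x_j,\dots,x_{j+N-1}$ lies in $O$.
\end{lemma}

\begin{proof}
Let $c$ be the number of the sets $Z_i$. By van der Waerden's theorem
\cite{GRS} there is an $L_0$ such that every coloring of $\{0,\dots,L_0-1\}$
with $cN$ colors has a monochromatic arithmetic progression with $n+1$ terms.
Put $L_1=L_0N$, and divide the indices $0,\dots,L_1-1$ into $L_0$ consecutive
blocks of length $N$.

Suppose that some path meets $Z$ during every block. Color each block by a
position within the block at which the path meets $Z$, together with an index
$i$ such that this point lies in $Z_i$. We obtain $i$, $j$ and $b\geq1$ such
that $x_j,x_{j+b},\dots,x_{j+nb}$ all lie in $Z_i$. If $z\in\brn$ is a lift of
$x_{j+nb}$, this means that
\[
a_i\cdot M^{lb}z\equiv a_i\cdot t\pmod 1\qquad\text{for }0\le l\le n .
\]
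Let $\sum_l\alpha_l\lambda^l$ be the characteristic polynomial of $M^b$. The
$\alpha_l$ are integers, and $\sum\alpha_lM^{lb}=0$ by the Cayley--Hamilton
theorem. Multiplying the congruences by the $\alpha_l$ and adding them, we get
\[
\det(I-M^b)\,(a_i\cdot t)\in\bz .
\]
But $\det(I-M^b)$ is a non-zero integer and $a_i\cdot t$ is irrational. This
contradiction shows that every path misses $Z$ throughout some block.

Thus the maximum over the blocks of the minimum over $j$ in the block of
$\operatorname{dist}(x_j,Z)$ is positive. It is a continuous function of the
end point $x_{L_1}\in\btn$, and so it is bounded below by some
$\varepsilon>0$. Let $O$ be the open $\varepsilon$-neighborhood of $Z$.
\end{proof}

Fix a non-zero $g\in\ker p$. It is a torsion point, so $s^j(g)$ is defined and
lies outside $Z$ for every $j\geq 0$. Also $s^j(g)\neq0$, since
$p^js^j(g)=g$. Lemma~\ref{lemwall} remains true when $O$ is made smaller, so
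we may assume that
\begin{equation}
\label{eqO}
\overline O\ \text{ is disjoint from }\
\overline U\cup\{g,s(g),\dots,s^{N-1}(g)\}.
\end{equation}

For $y\notin Z$ let $u(y):E_y\to E_{s(y)}$ be the unitary map which sends
$v_i(\tilde y)$ to $v_i(B\tilde y)$ for each $i$. For $y\in U$ this is the
identity of $\bc^r$. We now deform a given filter in two stages.

\begin{proposition}
\label{propstage1}
Every filter $m$ is homotopic to a filter $m_1$ such that, for $y\notin O$ and
$px=y$,
\begin{equation}
\label{eqforced}
m_1(x)=\begin{cases}u(y)&\text{if }x=s(y),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Every path of length $L_1$ with non-zero weight for $m_1$ meets $U$.
\end{proposition}

\begin{proof}
Identify $\btn\setminus Z$ with $Q$. For $y\in Q$ let
$\nu(y):E_y\to(p_*E)_y$ be $u(y)$ followed by the inclusion of the summand
$E_{s(y)}$. Both $E$ and $p_*E$ are trivial over $Q$. So $\mu|_Q$ and $\nu$
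can be viewed as smooth maps from $Q$ to the Stiefel manifold of isometries
$\bc^r\to\bc^{dr}$. This manifold is connected and $Q$ is convex, so there is
a smooth homotopy $\Phi(y,\lambda)$ with $\Phi(\cdot,0)=\mu|_Q$ and
$\Phi(\cdot,1)=\nu$. Choose $\chi\in C_c^\infty(Q)$ with values in $[0,1]$
which equals $1$ on the compact set $\btn\setminus O$. For $0\le\lambda\le1$
put
\[
\mu_\lambda(y)=\Phi(y,\lambda\chi(y))\ \text{ for }y\in Q,\qquad
\mu_\lambda(y)=\mu(y)\ \text{ for }y\in Z .
\]
Since $\chi$ vanishes near $Z$, this is a smooth homotopy of isometric
embeddings. The filter $m_1$ corresponding to $\mu_1$ satisfies
\eqref{eqforced}.

Given a path of length $L_1$ with non-zero weight, take $j$ as in
Lemma~\ref{lemwall}. Then \eqref{eqforced} forces $x_{j+N}=s^N(x_j)$, and this
point lies in $U$ by Lemma~\ref{lemdescent}.
\end{proof}

If $r=1$, then $m_1$ is already terminating. If $r>1$, then $m_1$ keeps all
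$r$ dimensions of the fibre near $0$, whereas we want only $v_1$ to stay
there. So we send each of the other $v_i$ on an excursion through $g$, from
which it returns as $v_{i-1}$.

\begin{proof}[Proof of Theorem~\ref{thmdeform}]
Let $m_1$ be as in Proposition~\ref{propstage1}. For $y$ near $0$ put
\[
z_j(y)=s^j(By+g),\qquad 0\le j\le N .
\]
By \eqref{eqO}, the points $z_0(0),\dots,z_{N-1}(0)$ lie outside the closed
set $\overline O\cup\{0\}$. So there is an open ball $U'\subset U$ about $0$
such that, for $y\in U'$, the $z_j(y)$ are defined and
\begin{equation}
\label{eqexc}
z_j(y)\notin O\cup U'\qquad\text{for }0\le j<N .
\end{equation}
By Lemma~\ref{lemdescent}, $z_N(y)\in U$. Thus
\[
h(y)=u(z_{N-1}(y))\cdots u(z_0(y)):\ E_{By+g}\to E_{z_N(y)}=\bc^r
\]
is a unitary map, depending smoothly on $y\in U'$. Let $S$ be the operator on
$\bc^r$ with $Sv_1=0$ and $Sv_i=v_{i-1}$ for $i>1$. Choose a real function
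$\tau\in C_c^\infty(U')$ which equals $\pi/2$ on a ball $U''$ about $0$. For
$y\in U'$ set
\begin{align*}
m_2(By)&=\diag(1,\cos\tau(y),\dots,\cos\tau(y)),\\
m_2(By+g)&=\sin\tau(y)\;h(y)^*S,
\end{align*}
and let $m_2$ vanish at the other points of $p^{-1}(y)$. Outside $p^{-1}(U')$
let $m_2=m_1$. Where $\tau(y)=0$ the formulas above agree with
\eqref{eqforced}, so $m_2$ is smooth. Since $S^*S=\diag(0,1,\dots,1)$, it
satisfies \eqref{eqqmf}. Replacing $\tau$ by $\lambda\tau$, for
$0\le\lambda\le1$, gives a homotopy from $m_1$ to $m_2$. Condition (1) of
Definition~\ref{defterm} is clear, and it remains to check condition (2).

Consider a path with non-zero weight for $m_2$. Until it reaches $U$ its
weights for $m_1$ and $m_2$ agree, so it reaches $U$ within $L_1$ steps. From
a point $y\in U$ it can continue in at most two ways.
\begin{itemize}
\item It can make a \emph{short move} to $By\in U$. The weight of this move is
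diagonal, and is $\diag(1,0,\dots,0)$ if $y\in U''$.
\item If $y\in U'$ it can go to $z_0(y)$. By \eqref{eqforced} and
\eqref{eqexc} it must then continue through $z_1(y),\dots,z_N(y)$, and so
return to $U$. This \emph{excursion} takes $N+1$ steps, and its weight is
$\sin\tau(y)\,h(y)h(y)^*S=\sin\tau(y)\,S$.
\end{itemize}
Diagonal matrices preserve the span of $v_1,\dots,v_i$, while $S$ maps it into
the span of $v_1,\dots,v_{i-1}$. So a path with non-zero weight cannot
complete $r$ excursions.

Choose $N'\geq1$ with $B^{N'-1}U\subset U''$. In any run of $N'$ consecutive
short moves the last one starts in $U''$, so that after it the path is
trapped. Such a run must be completed within $r(N+N')$ steps after the path
first reaches $U$. For otherwise each excursion would be preceded by at most
$N'-1$ short moves, and $r$ excursions would be completed within that number
of steps. A trapped path remains trapped as long as its weight is non-zero.
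Thus condition (2) holds with $L=L_1+r(N+N')$.
\end{proof}

\section{Multiresolution analyses with prescribed modules}

We can now prove our main result.

\begin{theorem}
\label{thmmain}
Let $A$ be any $n\times n$ dilation matrix, and let $X$ and $Y$ be projective
$C(\btn)$-modules. The following are equivalent:
\begin{enumerate}
\item There is a projective multiresolution analysis for $A$ with $V_0\cong X$
and $W_0\cong Y$.
\item There is such an analysis of Meyer type.
\item $X\neq0$ and $X\oplus Y\cong p_*X$.
\end{enumerate}
When these hold, and $X$ or $Y$ is free, the corresponding module frame in
$C_c^\infty(\brn)$ can be taken to be an orthonormal module basis.
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{propnec}.
Assume (3), and write $X=\G(E)$ and $Y=\G(F)$. There is then a continuous
injective bundle map $E\to p_*E$ whose cokernel is isomorphic to $F$. A
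sufficiently close smooth approximation $T$ is joined to it by a line segment
of injective bundle maps, and so has an isomorphic cokernel. Then
$\mu=T(T^*T)^{-1/2}$ defines a filter $m$ with $E_m^\perp\cong F$. By
Theorem~\ref{thmdeform}, $m$ is homotopic to a terminating filter $m'$, and
$E_{m'}^\perp\cong F$. Theorem~\ref{thmterm} now gives (2). For the last
statement, a smooth Hermitian bundle which is topologically trivial has a
smooth orthonormal frame, by approximation and the Gram--Schmidt process.
\end{proof}

\begin{corollary}
\label{cormeyer}
For every dilation matrix $A$ there is an ordinary multiresolution analysis of
$L^2(\brn)$ with a single orthonormal scaling function and an orthonormal
wavelet basis with $|\det A|-1$ generators, such that the Fourier transforms
of the scaling function and of the wavelets are smooth and compactly
supported.
\end{corollary}

\begin{proof}
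By \eqref{eqfree} we can take $X=\ca$ and $Y=\ca^{d-1}$. Pass to the closures
of the $V_j$ in $L^2(\brn)$ and use \eqref{eqframe}.
\end{proof}

\begin{remark}
\label{remclosed}
If $V_0$ were only required to be projective algebraically, and not to be
closed, then every non-zero $\G(E)$ would occur, for every $A$. To see this,
choose a continuous $\chi:\btn\to[0,1]$ which vanishes exactly on $Z$ and
equals $1$ outside $O$. Put $m_1(s(y))=\chi(y)u(y)$ for $y\notin Z$, and
$m_1=0$ at all other points. Then $m_1$ is continuous, and it satisfies
\eqref{eqforced}, and also \eqref{eqqmf} with ``$\le$'' in place of ``$=$''.
This is all that we used to construct $m_2$ and $\s$, and to show that the
dilates of $\s\,\G(E)$ increase, with union $C_c(\brn)$ and intersection
$\{0\}$. The sum $\sum_k\s(x+k)^*\s(x+k)$ still equals
$\sum_\gamma w(\gamma)^*w(\gamma)$. This is invertible for $x$ outside the
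nowhere dense set $\bigcup_{0\le j<L}p^j(Z)$, because $(m_2(x'))_{px'=y}$ is
injective for $y\notin Z$. So $F\mapsto\s F$ is injective. However, a
submodule which is not closed has no module frame.
\end{remark}

\section{The possible initial modules}

Let us call a non-zero bundle $E$ \emph{admissible} for $A$ if $\G(E)$ is
isomorphic to the initial module of a projective multiresolution analysis for
$A$. By Theorem~\ref{thmmain}, this holds exactly when $E$ embeds in $p_*E$.
To study this condition we use the following standard facts about complex
vector bundles over a finite complex of dimension $n$ (see \cite{Hu,MS}).
\begin{enumerate}
\item[(B1)] A bundle of rank $r$ embeds in any bundle of rank $f$ if
$n\le2(f-r)+1$. (The Stiefel manifold of isometries $\bc^r\to\bc^f$ is
$2(f-r)$-connected.)
\item[(B2)] A $K$-theory class of rank at least $n/2$ is the class of a
bundle, which is unique up to isomorphism.
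\item[(B3)] If $n=2k$, a bundle of rank $k$ has a nowhere vanishing section
exactly when its Chern class $c_k$ vanishes.
\end{enumerate}
For the torus itself, the integral cohomology is the exterior algebra on
$\bzn$, and the Chern character identifies $K^0(\btn)$ with its even part.
The map $p^*$ acts on $H^j$ as the $j$-th exterior power of $A$, and so is
injective. We identify a class in $H^2(\btn;\bz)$ with a skew-symmetric
integer matrix $\Omega$. Then $p^*\Omega=A\Omega A^t$, and the $j$-th cup
power of the class is non-zero exactly when $\rank\Omega\ge2j$.

The bundle $p^*p_*E$ is the direct sum of the translates of $E$ by the
elements of $\ker p$. Translations are homotopic to the identity, so
\begin{equation}
\label{eqpull}
p^*p_*E\cong E^{\oplus d}.
\end{equation}
We write $c(E)$ for the total Chern class of $E$.

\begin{proposition}
\label{propstable}
Let $E$ have rank $r\geq1$. If $n\le2(d-1)r+1$, then $E$ is admissible. If
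$n=2(d-1)r+2$, then $E$ is admissible exactly when the component of
$c(E)^d\,(p^*c(E))^{-1}$ in $H^n(\btn;\bz)$ vanishes.
\end{proposition}

\begin{proof}
The first statement is (B1) with $f=dr$. For the second, put
$k=(d-1)r+1=n/2$. By \eqref{eqpull}, the condition says that
$c_k([p_*E]-[E])=0$. This is necessary, since a complement for $E$ in $p_*E$
has rank $k-1$. Conversely, by (B2) the class $[p_*E]-[E]+1$ is that of a
bundle of rank $k$. If the condition holds, then by (B3) this bundle is the
sum of a trivial line bundle and a bundle $F$. Now $E\oplus F$ and $p_*E$ have
the same class, and their rank is $dr\ge k$. So they are isomorphic by (B2).
\end{proof}

For line bundles, and more generally for sums of copies of one line bundle,
there is an exact criterion in every dimension.

\begin{theorem}
\label{thmline}
Let $\cl$ be a line bundle over $\btn$ with first Chern class $\Omega$, and
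let $r\ge1$. Then $\cl^{\oplus r}$ is admissible for $A$ if and only if
\[
\rank(A\Omega A^t-\Omega)\le2(d-1)r .
\]
\end{theorem}

\begin{proof}
Put $\cn=p^*\cl^*\otimes\cl$. Its first Chern class $\omega$ has matrix
$\Omega-A\Omega A^t$, whose rank we denote by $2k$. We have
$\cl^*\otimes p_*\cl\cong p_*\cn$. So $\cl^{\oplus r}$ is admissible exactly
when $(p_*\cn)^{\oplus r}$ contains a trivial subbundle of rank $r$.

Suppose that it does, and put $j=(d-1)r+1$. Then $c_j((p_*\cn)^{\oplus r})=0$.
Pulling back by $p$ and using \eqref{eqpull} for $\cn$, we get
$\binom{dr}{j}\omega^j=0$. Since $j\le dr$, this gives $\omega^j=0$, so that
$k\le(d-1)r$.

For the converse we show that $p_*\cn$ is pulled back from a torus of
dimension $2k$. The kernel of the matrix of $\omega$ is a rational subspace,
and so is the tangent space of a subtorus $T_0$. Let
\[
\pi:\btn\to T=\btn/T_0\qquad\text{and}\qquad \pi':\btn\to T'=\btn/p(T_0)
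\]
be the quotient maps. Both $T$ and $T'$ have dimension $2k$, and $p$ induces a
finite covering $\bar p:T\to T'$. The class $\omega$ is the pull-back of an
integral class on $T$, so $\cn\cong\pi^*\cn_0$ for a line bundle $\cn_0$ over
$T$. Let $\Delta=T_0\cap\ker p$. Factor $p=p_2p_1$ and $\pi=\pi_1p_1$, where
$p_1:\btn\to\btn/\Delta$ is the quotient map. Since $p_{1*}$ takes the trivial
line bundle to a trivial bundle,
\[
p_{1*}\cn\cong p_{1*}p_1^*(\pi_1^*\cn_0)\cong(\pi_1^*\cn_0)^{\oplus|\Delta|}.
\]
Now $p_2$ maps $T_0/\Delta$ isomorphically onto $p(T_0)$, and so it maps each
fibre $\pi_1^{-1}(z)$ bijectively onto $(\pi')^{-1}(\bar pz)$. Hence for each
$y\in\btn$ the map $\pi_1$ is a bijection from $p_2^{-1}(y)$ to
$\bar p^{\,-1}(\pi'y)$. This says that
$p_{2*}\pi_1^*\cn_0\cong(\pi')^*\bar p_*\cn_0$. Therefore
\[
p_*\cn\cong(\pi')^*F,\qquad\text{where }F=(\bar p_*\cn_0)^{\oplus|\Delta|}
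\]
is a bundle of rank $d$ over $T'$. If $k\le(d-1)r$, then (B1), applied over
$T'$, shows that $F^{\oplus r}$ contains a trivial subbundle of rank $r$. So
then does $(p_*\cn)^{\oplus r}$.
\end{proof}

It follows that the range in Proposition~\ref{propstable} is best possible,
for each individual matrix and each rank.

\begin{theorem}
\label{thmsharp}
Let $A$ be an $n\times n$ dilation matrix and let $r\ge1$. Every bundle of
rank $r$ over $\btn$ is admissible for $A$ if and only if
\[
n\le2(|\det A|-1)r+1 .
\]
In particular, every non-zero projective $C(\btn)$-module is an initial module
for $A$ if and only if $n<2|\det A|$.
\end{theorem}

\begin{proof}
Sufficiency is in Proposition~\ref{propstable}. Suppose that
$n\ge2(d-1)r+2$. If $A\Omega A^t=\Omega$, then
$\Omega=A^{-j}\Omega(A^{-j})^t\to0$, so $\Omega=0$. Thus
$\Omega\mapsto A\Omega A^t-\Omega$ is injective, and hence bijective, on the
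space of rational skew-symmetric matrices. After clearing denominators we find
a skew-symmetric integer matrix $\Omega$ for which $A\Omega A^t-\Omega$ has
rank $2(d-1)r+2$. If $\cl$ is the corresponding line bundle, then
$\cl^{\oplus r}$ is not admissible, by Theorem~\ref{thmline}.
\end{proof}

Since $d\ge2$ always, and $d\ge2^n$ for diagonal matrices, we obtain:

\begin{corollary}
\label{corconj}
If $n\le3$, or if $A$ is diagonal, then every non-zero projective
$C(\btn)$-module is the initial module of a projective multiresolution
analysis of Meyer type for $A$.
\end{corollary}

The case $n=2$ is the conjecture made at the end of \cite{PR}. For each
$n\ge4$ the corresponding statement is false for the companion matrix of
$\lambda^n-2$, which has $d=2$. To be specific, let $n=4$ and let
$\epsilon_1,\dots,\epsilon_4$ be the standard basis, so that
$A\epsilon_i=\epsilon_{i+1}$ for $i\le3$ and $A\epsilon_4=2\epsilon_1$. For
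$\Omega=\epsilon_1\wedge\epsilon_3$ we have
$p^*\Omega-\Omega=\epsilon_2\wedge\epsilon_4-\epsilon_1\wedge\epsilon_3$,
which has rank $4$. So a line bundle of degree one over $\bt^2$, pulled back
by the first and third coordinates, is not admissible.

\section{The structure of the wavelet module}

By Theorem~\ref{thmmain}, the wavelet modules which accompany a given initial
module $X$ are all of the complements of $X$ in $p_*X$. Their class in
$K$-theory depends only on $X$, and is easily computed.

\begin{theorem}
\label{thmch}
In any projective multiresolution analysis, and for all $j\geq0$, we have
\[
\ch W_j=\Lambda^j(\Lambda-1)\ch V_0,\qquad\text{where }\Lambda=d\,(p^*)^{-1}
\text{ on }H^*(\btn;\mathbb Q).
\]
Conversely, let $X$ and $Y$ be projective modules, where $X$ has rank $r$ and
$n\le2dr$. If $\ch Y=(\Lambda-1)\ch X$, then there is an analysis of Meyer
type with $V_0\cong X$ and $W_0\cong Y$.
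\end{theorem}

\begin{proof}
By \eqref{eqpull}, $\ch p_*X=\Lambda\ch X$ for every projective module $X$.
Proposition~\ref{propnec} gives $V_0\oplus W_0\cong p_*V_0$ and
$W_{j+1}\cong p_*W_j$, and the formula follows. In the converse, $X\oplus Y$
and $p_*X$ have the same class and have rank $dr\ge n/2$. So they are
isomorphic by (B2), and Theorem~\ref{thmmain} applies.
\end{proof}

The non-zero projective $C(\bt^2)$-modules are classified by their rank and
first Chern class. Following \cite[Section~4]{PR} we denote them by $X(q,a)$,
where $q\geq1$ is the rank, and the first Chern class is $a$ times a fixed
generator. On $H^2(\bt^2)$ the map $p^*$ is multiplication by $\det A$. So the
formula found in \cite[Theorem 6.4]{PR} for certain analyses with diagonal
dilations holds without exception:

\begin{corollary}
Let $A$ be any $2\times2$ dilation matrix, and let $\kappa$ be the sign of
$\det A$. In any projective multiresolution analysis with $V_0\cong X(q,a)$ we
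have
\[
W_j\cong X\big(d^j(d-1)q,\ \kappa^j(\kappa-1)a\big)\qquad\text{for }j\ge0 .
\]
Thus the $W_j$ are free if and only if $\det A>0$ or $a=0$.
\end{corollary}

This confirms the role of the sign of the determinant suggested in \cite{PR}.
A free wavelet module yields an orthonormal wavelet basis, so it is of
interest to know in all dimensions when it can accompany a twisted initial
module.

\begin{theorem}
A dilation matrix $A$ has a projective multiresolution analysis in which $W_0$
is free and $V_0$ is not stably free if and only if $n$ is even and
$\det A>0$. In that case there is one of Meyer type.
\end{theorem}

\begin{proof}
Suppose that $W_0$ is free and $V_0$ is not stably free. Then for some $k\ge1$
the component of $\ch V_0$ in $H^{2k}$ is non-zero, and by
Theorem~\ref{thmch} it is an eigenvector of $p^*$ with eigenvalue $d$. The
eigenvalues of $p^*$ on $H^{2k}$ are the products of $2k$ of the $n$
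eigenvalues of $A$. If $2k<n$ they all have modulus less than $d$. So $2k=n$
and $\det A=d$.

Conversely, let $n=2r$ and $\det A=d$. By (B2) there is a module $X$ with
$\ch X=r+\beta$, where $\beta$ generates $H^n(\btn;\bz)$. It is not stably
free. Since $\Lambda\beta=\beta$, we have $(\Lambda-1)\ch X=(d-1)r$, and we
can apply Theorem~\ref{thmch} with $Y=\ca^{(d-1)r}$.
\end{proof}

The opposite phenomenon also occurs. In \cite[Section 4]{PR1} Packer and
Rieffel exhibited, for a $5\times5$ dilation matrix with $d=3$, a non-free
module $Y$ with $\ca\oplus Y\cong\ca^3$. They obtained from it a low-pass
filter which has no continuous family of high-pass filters, leaving aside the
conditions needed for a scaling function. By Theorem~\ref{thmmain}, this $Y$
is the wavelet module for a single orthonormal scaling function whose Fourier
transform is smooth and compactly supported.

Proposition~\ref{propstable} and Theorem~\ref{thmline} decide admissibility in
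terms of Chern classes for all line bundles, and for all bundles when
$n\le6$. For a general bundle of rank $r\ge2$ with $n>2(d-1)r+2$, we have not
reduced the condition that $E$ embed in $p_*E$ to characteristic classes, and
we do not know whether this is possible. By Theorem~\ref{thmmain}, what
remains there is a question about vector bundles alone.

\end{document}
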